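\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\n}{\bar{\mathfrak{n}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Syzygies of principal subspaces]{Syzygies of the principal subspaces of standard $A_2^{(2)}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
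Calinescu, Lepowsky and Milas found defining relations for the principal subspace of the basic $A_2^{(2)}$-module. We determine all the graded Betti numbers of the principal subspace of every standard $A_2^{(2)}$-module of positive level, and of the analogous subspace generated by any extremal vector. The answer is a closed $q$-series. Its first two terms give a minimal presentation, consisting of one monomial and one infinite family of relations.
\end{abstract}

\maketitle

\section{Introduction}

Principal subspaces were introduced by Feigin and Stoyanovsky \cite{FS}, who computed their graded dimensions both from generators and relations and by a fixed point formula on the affine flag manifold. Completeness of the natural relations has since been proved for many untwisted modules (see for example \cite{CalLM2}, \cite{CalLM3}, \cite{S}). The twisted theory began with the work \cite{CalLM4} of Calinescu, Lepowsky and Milas. Their main result, Theorem 7.1, presents the principal subspace of the basic $A_2^{(2)}$-module by three infinite families of relations, of charges $2$, $3$ and $4$. It was extended to the basic $A_{2n}^{(2)}$-modules in \cite{CMP}. Calinescu, Penn and Sadowski \cite{CPS} extended it to the $A_2^{(2)}$-modules $L(k\Lambda_0)$, using $k+2$ families of relations, and Takenaka \cite{T} found bases and graded dimensions for the principal subspaces of these modules.

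A presentation is the first step of a free resolution. For the level one vacuum $A_1^{(1)}$-module, whose principal subspace is a quotient of a polynomial ring, the minimal free resolution was described by Bai, Gorsky and Kivinen \cite{BGK}. For $A_2^{(2)}$ the relevant algebra $U(\n_-)$ is noncommutative, and we know of no earlier computation of the higher syzygies, even at level one.

In this paper we find every term of the minimal free resolution, for all highest weights $\Lambda=k_0\Lambda_0+k_1\Lambda_1$ of level $k=k_0+2k_1\geq1$. The $p$-th term of the resolution of the principal subspace $W(\Lambda)$ is $U(\n_-)\otimes H_p(\n_-,W(\Lambda))$. Writing $\chi$ for graded dimension, with $x$ and $q$ as in \cite{CalLM4}, we prove that
\begin{equation}\label{intro}
\sum_{p\geq0}z^p\chi\big(H_p(\n_-,W(\Lambda))\big)
=\sum_{n\geq0}z^nx^{(k+1)n}q^{(k+2)n^2+(2k_1+1)n}
\big(1+z(xq^{2n+1})^{k_0+1}\big)\frac{(-zx^2q^2;q^2)_n}{(q^2;q^2)_n}.
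\end{equation}
The coefficient of $z$ leads to a minimal presentation. In particular, two of the three families in \cite{CalLM4} are redundant, and a single family suffices in the setting of \cite{CPS}. At level one the series (\ref{intro}) equals $\prod_{n\geq1}(1+zx^2q^{2n})$, so the Betti numbers are those of a Koszul complex.

The proof does not assume any presentation. We realize the dual of $W(\Lambda)$ as the space of sections of a line bundle on an explicit subscheme of Kashiwara's flag scheme, and we compute Lie algebra cohomology one stratum at a time. The geometric point of view comes from \cite{FS}, and the use of local cohomology along strata from Kempf \cite{Ke}. Lemma \ref{reflection} is a form of the rank one argument of Demazure \cite{D} and Brylinski \cite{Br}. The descent by translation in Section 5 is modeled on the shifting argument of \cite{CalLM4}. The main new step is Proposition \ref{purity}, which shows that on each stratum the cohomological degree is determined by the charge. We do not treat algebras of higher rank, and we give no formulas for the differentials of the resolution beyond the first.

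The paper is arranged as follows. Section 2 sets up the Lie algebra and the principal subspaces. Section 3 introduces the subschemes, and Section 4 studies their local cohomology. In Section 5 we identify their global sections. Section 6 contains the main results, Theorems \ref{main} and \ref{presentation}.

\section{The Lie algebra $A_2^{(2)}$ and its principal subspaces}

Let $V=\C^3$, with basis $v_1,v_2,v_3$. Write $\bar\phi(t)=\phi(-t)$, and give $V((t^{-1}))$ the hermitian form
\[
(\phi,\psi)=\phi_1\bar\psi_3+\phi_2\bar\psi_2+\phi_3\bar\psi_1 .
\]
The traceless skew-hermitian matrices over $\C[t,t^{-1}]$, with the usual central element and derivation adjoined, form the affine Lie algebra of type $A_2^{(2)}$ (cf.\ \cite{K}). We use the Chevalley generators
\[
e_0=2(E_{21}-E_{32}),\quad f_0=E_{12}-E_{23},\quad e_1=tE_{13},\quad f_1=t^{-1}E_{31}.
\]
With $h_i=[e_i,f_i]$, the simple roots satisfy $\alpha_0(h_1)=-1$ and $\alpha_1(h_0)=-4$. For an integral weight $\mu$ set $\mu_i=\mu(h_i)$; the level of $\mu$ is $\mu_0+2\mu_1$. The simple reflections are denoted by $\sigma_0,\sigma_1$, and $\sigma_i\cdot\mu=\mu-(\mu_i+1)\alpha_i$. Throughout, $k\geq1$ is fixed, $\Lambda=k_0\Lambda_0+k_1\Lambda_1$ is dominant integral of level $k$, and $v_\Lambda$ is a highest weight vector of the standard module $L(\Lambda)$.

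The strictly upper triangular matrices form a subalgebra $\n$ with basis
\[
a_i=t^{-i}(E_{12}-(-1)^iE_{23})\quad(i\in\Z),\qquad b_m=t^{-m}E_{13}\quad(m\text{ odd}).
\]
The $b_m$ are central in $\n$, and
\begin{equation}\label{bracket}
[a_i,a_j]=\big((-1)^i-(-1)^j\big)b_{i+j},
\end{equation}
the right-hand side being $0$ for even $i+j$. Let $\n_-$ and $\n_+$ be spanned by the basis vectors with nonnegative and negative subscripts, respectively. In the notation of \cite{CalLM4}, where $\alpha_1,\alpha_2$ denote roots of $\mathfrak{sl}(3)$, we have $\n=\n[\hat\nu]$, $\n_\pm=\n[\hat\nu]_\pm$, $V_L^T=L(\Lambda_0)$ and
\[
a_i=2x^{\hat\nu}_{\alpha_1}\big(-\tfrac{2i+1}{4}\big),\qquad
b_m=x^{\hat\nu}_{\alpha_1+\alpha_2}\big(-\tfrac{m+1}{2}\big).
\]

We record gradings by monomials. For $\beta=n_0\alpha_0+n_1\alpha_1$ put $[\beta]=(xq)^{n_0}x^{-2n_1}$. A root vector for $-\beta$, and a vector of weight $\Lambda-\beta$ in $L(\Lambda)$, have \emph{degree} $[\beta]$. Thus
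\[
\deg a_i=xq^{2i+1},\qquad \deg b_m=x^2q^{2m+2}.
\]
The exponent of $x$ is the \emph{charge}, and the exponent of $q$ is the \emph{energy}. A homogeneous space and its dual are given the same degree, and $*$ denotes the graded dual. We write $\chi$ for graded dimension, and $(y;q)_n=\prod_{i=0}^{n-1}(1-yq^i)$.

\begin{defn}
The \emph{principal subspace} of $L(\Lambda)$ is $W(\Lambda)=W_0(\Lambda)=U(\n)v_\Lambda$. We also set $W_2(\Lambda)=U(\n)f_0^{k_0}v_\Lambda$. Let $\m_0=\n_-$, and let $\m_2$ be spanned by the $a_i$ and $b_m$ with $i,m\geq1$.
\end{defn}

The subscripts $r=0,2$ are chosen to match Section 3. The space $W_r(\Lambda)$ is a cyclic $U(\m_r)$-module, since the remaining basis vectors of $\n$ kill its generator. Up to a scalar, every extremal vector of $L(\Lambda)$ is obtained from $v_\Lambda$ or $f_0^{k_0}v_\Lambda$ by a translation in the Weyl group. Translations preserve $\n$, so these two cases account for all subspaces $U(\n)v$ with $v$ extremal.

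The algebra $U(\m_r)$ is graded by charge, with $\C$ in charge zero. Hence $W_r(\Lambda)$ has a minimal graded free resolution, unique up to isomorphism, whose $p$-th term is $U(\m_r)\otimes H_p(\m_r,W_r(\Lambda))$. Our goal is to compute
\[
P_r(z)=\sum_{p\geq0}z^p\chi\big(H_p(\m_r,W_r(\Lambda))\big).
\]

We shall work with the dual, $H^p(\m_r,W_r(\Lambda)^*)$. On the graded modules $M$ considered below, an element of $\m_r$ of degree $\xi$ divides degrees by $\xi$. We compute $H^p(\m_r,M)$ using sums of homogeneous cochains. A cochain that sends a basis vector of $\bigwedge^p\m_r$ of degree $\xi$ to an element of degree $\xi'$ has degree $\xi\xi'$. The cochain complex is an exact functor of $M$. If $M$ has finite-dimensional components, with charge and energy bounded below, then
\begin{equation}\label{euler}
\sum_p(-1)^p\chi\big(H^p(\m_r,M)\big)=\chi(M)/\chi(U(\m_r)).
\end{equation}

\section{Subschemes of the flag scheme}

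Let $T$ be the maximal torus, and let $N$ be the prounipotent group attached to the negative roots. It consists of the unitary matrices of determinant $1$ over $\C[[t^{-1}]]$ that are upper unitriangular modulo $t^{-1}$. Let $G_i$ be the copy of $SL_2$ attached to $\alpha_i$, and write $N=N_i\rtimes\exp(\C f_i)$. Weyl group elements $w$ have lifts $\dot w$ in the group generated by $G_0$ and $G_1$.

We recall the following properties of Kashiwara's flag scheme $X=G/B$ (\cite{Ka}; see also \cite[Section 2]{KS}, where the roles of positive and negative roots are the opposite of ours).
\begin{enumerate}
\item[(F1)] $X$ is a separated integral scheme with a base point $o$, on which $T$, $N$ and the $\dot w$ act. It is covered by the affine open sets $\cU(w)=\dot wNo\cong N$.
\item[(F2)] $X$ is the disjoint union of the sets $X^w=(N\cap\dot wN\dot w^{-1})\dot wo$. Each $X^w$ is closed in $\cU(w)$, and $\cU(w)\subset\bigcup_{y\leq w}X^y$.
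\item[(F3)] For $i=0,1$ there is a $\PP^1$-bundle $\pi_i:X\to X_i$ with $\pi_i^{-1}\pi_i(X^w)=X^w\sqcup X^{w\sigma_i}$. On $\cU(w)\cup\cU(w\sigma_i)=\dot wN_iG_io\cong N_i\times\PP^1$ it is the first projection.
\item[(F4)] Each integral weight $\mu$ gives an equivariant line bundle $\cL_\mu$, whose local sections are the functions $\eta$ on $G$ with $\eta(gb)=\mu(b)\eta(g)$ for $b\in B$. On $N_i\times\PP^1$ it is the pullback of $\cO(\mu_i)$. The space $\Gamma(\cU(1),\cL_\mu)$ is the graded dual of the Verma module of highest weight $\mu$. The elements of $L(\Lambda)^*$ are global sections of $\cL_\Lambda$.
\end{enumerate}
Sections are graded by $T$, with the convention of Section 2 on the dual Verma module. The section that trivializes $\cL_\mu$ on $\cU(w)$ then has degree $[\mu-w\mu]$, and only $\mu_0$ and $\mu_1$ matter.

Suppose that $\mu_i\geq0$. Since $f_i^{\mu_i+1}$ produces a singular vector in the Verma module, differentiation from the right by this element is a map of sheaves
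\[
\partial_i:\cL_\mu\longrightarrow\cL_{\sigma_i\cdot\mu}.
\]
It commutes with the left action of the Lie algebra of $N$, and it is homogeneous up to a shift. In the coordinates $\dot wg\exp(uf_i)o$, $g\in N_i$, it is $(\partial/\partial u)^{\mu_i+1}$. By \cite[Corollary 10.4]{K},
\begin{equation}\label{kernel}
L(\Lambda)^*=\operatorname{Ker}\partial_0\cap\operatorname{Ker}\partial_1\subset\Gamma(\cU(1),\cL_\Lambda).
\end{equation}

Now set
\[
\ve_{3i}=t^iv_1,\qquad \ve_{3i+1}=t^iv_2,\qquad \ve_{3i+2}=t^iv_3\qquad(i\in\Z),
\]
with $\deg\ve_{3i+c}=(xq)^{-c}q^{-2i}$ for $c=0,1,2$. Let $\cV_r$ be the span of the $\ve_j$ with $j\geq r$. From now on, congruences between subscripts are modulo $3$. The group $N$ adds to $\ve_j$ only terms with smaller subscripts. The group $G_0$ preserves $\cV_r$ for $r\equiv0$, and $G_1$ preserves $\cV_r$ for $r\not\equiv0$.

The Weyl group permutes the lines $\C\ve_m$, $m\not\equiv1$, simply transitively. Define $w_m$ and its lift by $\dot w_m\ve_m=\ve_0$, and put $\cU_m=\cU(w_m)$. Then
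\[
w_0=1,\qquad w_{3n+2}=w_{3n}\sigma_0,\qquad w_{3n+3}=w_{3n+2}\sigma_1 ,
\]
and the length of $w_m$ increases with $m$ for $m\geq0$. Up to a constant diagonal factor, $\dot w_{3n}$ acts as $\operatorname{diag}(t^{-n},1,t^n)$. For a point $\dot w_mgo$ of $\cU_m$, write
\[
s=(\dot w_mg)^{-1}\ve_0=\sum_{j\leq m}s_j\ve_j,\qquad s_m=1 .
\]

On the overlap of two charts, the matrices $\dot wg$ representing a point differ on the right by a matrix that preserves every $\cV_r$. For $\cU(w)\cap\cU(w\sigma_i)$ this follows from (F3). For a general overlap it follows on a dense open subset by composition, and hence everywhere, because $X$ is integral. The same argument shows that the action of this matrix on $\cV_r/\cV_{r+1}$ gives the transition function of the line bundle attached to the weight of $\ve_r$. It also shows that $N$, $T$ and the $\dot w$ act on representatives in the obvious way. The next definition therefore makes sense.

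\begin{defn}
For $r\in\Z$, let $Z_r\subset X$ be the closed subscheme given on each chart by the equations $s_j=0$, $j<r$.
\end{defn}

Set $\varpi=2\Lambda_0-\Lambda_1$, $\varpi_0=\varpi$ and $\varpi_2=-\varpi$. The following properties are immediate.
\begin{enumerate}
\item[(Z1)] $Z_r$ is stable under $T$ and under the upper unitriangular matrices in $N$, since the latter fix $\ve_0$. Hence $\n_-$ acts on the sections of $\cL_\mu|_{Z_r}$ over any open set.
\item[(Z2)] $Z_r$ is the inverse image of a closed subscheme under $\pi_0$ if $r\equiv0$, and under $\pi_1$ otherwise. We say that it is \emph{saturated} for that projection.
\item[(Z3)] For $r=0,1,2$, the coefficient $s_r$ is an $\n_-$-invariant section over $Z_r$ of $\cL_{\varpi_0}$, $\cO$, $\cL_{\varpi_2}$, respectively. This section has degree $(xq)^{-r}$.
\item[(Z4)] $\dot w_3$ maps $Z_r\cap\cU_m$ isomorphically onto $Z_{r+3}\cap\cU_{m+3}$. This set is empty if $m<r$.
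\end{enumerate}

\begin{lem}\label{charts}
Let $0\leq r\leq m$, and let $N^{(m)}$ be the stabilizer of $\ve_m$ in $N$. Then
\[
Z_r\cap\cU_m\cong N^{(m)}\times\operatorname{Spec}A_{r,m},
\]
where $A_{r,m}$ is the quotient of $\C[s_r,\dots,s_{m-1}]$ by the coefficients of $(s,s)$. The monomials in which each $s_j$ with $j\equiv1$ occurs at most once form a basis of $A_{r,m}$.
\end{lem}

\begin{proof}
The map $g\mapsto g^{-1}\ve_m$ sends $N$ to the scheme of isotropic vectors $\ve_m+\sum_{j<m}s_j\ve_j$. Suppose that $m=3n$. For such a vector, $t^{-n}s=(\lambda,\lambda\phi,\lambda\psi)$, where $\lambda-1$, $\phi$ and $\psi$ are divisible by $t^{-1}$ and $\psi+\bar\psi+\phi\bar\phi=0$. The matrix
\[
g(s)=\begin{pmatrix}1&0&0\\ \phi&1&0\\ \psi&-\bar\phi&1\end{pmatrix}
\operatorname{diag}(\lambda,\bar\lambda/\lambda,1/\bar\lambda)
\]
lies in $N$ and sends $\ve_m$ to $s$. For $m=3n+2$ use the upper triangular matrix obtained by reversing the order of $v_1,v_2,v_3$. In both cases every $g\in N$ is uniquely $g_1g(s)^{-1}$ with $g_1\in N^{(m)}$. This gives the product decomposition.

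Only even powers of $t$ occur in $(s,s)$. The coefficient of $t^{2i}$ has the form $\sum_{j+j'=2(3i+1)}\pm s_js_{j'}$, and it vanishes identically unless $r\leq 3i+1<m$. Choose a monomial order refining the weights $m^2-j^2$ of the variables $s_j$. Then this coefficient has leading monomial $s_{3i+1}^2$. The leading monomials are pairwise coprime, so the coefficients form a Gr\"obner basis.
\end{proof}

The basis in Lemma \ref{charts}, together with the relation $s_1^2=0$ on $Z_1$, gives the following exact sequences of $\n_-$-equivariant sheaves:
\begin{gather}
0\longrightarrow\cL_{\mu-\varpi_r}|_{Z_r}\xrightarrow{\ s_r\ }\cL_\mu|_{Z_r}\longrightarrow\cL_\mu|_{Z_{r+1}}\longrightarrow0\qquad(r=0,2),\label{seqA}\\
0\longrightarrow\cL_\mu|_{Z_2}\xrightarrow{\ s_1\ }\cL_\mu|_{Z_1}\longrightarrow\cL_\mu|_{Z_2}\longrightarrow0.\label{seqB}
\end{gather}

We shall need the degrees of the coordinates. As a function on $\cU_m$, $s_j$ has the degree of $\dot w_m\ve_j$. For $m=3n$, the functions $s_{3i}$, $s_{3i+1}$, $s_{3i+2}$ thus have degrees
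\begin{equation}\label{degrees}
q^{2(n-i)},\qquad x^{-1}q^{-2i-1},\qquad x^{-2}q^{-2(n+i+1)}.
\end{equation}
For $m=3n+2$ the first and third are interchanged. The Lie algebra of $\dot w_mN^{(m)}\dot w_m^{-1}$ is the completed span of the $b_l$ with $l>2n$ and the $a_i$ with $i\geq n$ (if $m=3n$) or $i>n$ (if $m=3n+2$). Finally, for $\mu$ of level $k$,
\begin{equation}\label{trivial}
[\mu-w_{3n}\mu]=x^{kn}q^{kn^2+2\mu_1n},\qquad
[\mu-w_{3n+2}\mu]=(xq^{2n+1})^{\mu_0}[\mu-w_{3n}\mu].
\end{equation}

\section{Local cohomology and certain morphisms}

Let $Z_r^{\leq m}=Z_r\cap\bigcup_{m'\leq m}\cU_{m'}$. By (Z4) this is a finite union of affine open sets. For $0\leq r\leq m$ put $C_{r,m}=Z_r\cap X^{w_m}$. By (F2), $C_{r,m}$ is the complement in $Z_r^{\leq m}$ of the charts with $m'<m$.

\begin{lem}\label{strata}
As a set, $C_{r,m}$ is the zero locus in $Z_r\cap\cU_m$ of the variables $s_j$ of charge $-2$.
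\end{lem}

\begin{proof}
By isotropy, the variables of charge $-1$ vanish wherever those of charge $-2$ do. By (F2), the point $\dot w_mgo$ lies in $X^{w_m}$ if and only if $g'=\dot w_mg\dot w_m^{-1}$ lies in $N$.

If $g'\in N$, then $g'^{-1}\ve_0=\sum s_j\dot w_m\ve_j$ involves no $\ve_l$ with $l>0$. When $j\geq0$ and $s_j$ has negative charge, $\dot w_m\ve_j$ is a multiple of such an $\ve_l$. Hence $s_j=0$. Conversely, suppose that all variables of negative charge vanish. Then the matrix $g(s)$ of Lemma \ref{charts} is diagonal. Since $\dot w_mN^{(m)}\dot w_m^{-1}\subset N$, we get $g'\in N$.
\end{proof}

Let $d_{r,m}$ be the number of variables of charge $-2$ among $s_r,\dots,s_{m-1}$. By Lemma \ref{charts}, the coordinate ring of $Z_r\cap\cU_m$ is free over the polynomial ring in these variables. So the local cohomology $H^p_{C_{r,m}}(Z_r\cap\cU_m,\cL_\mu)$ vanishes for $p\neq d_{r,m}$. We denote the remaining group, a graded $\n_-$-module, by $M_{r,m}(\mu)$. A basis of it is obtained from the monomial basis of the sections by giving each variable of charge $-2$ a strictly negative exponent.

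Fix $r\in\{0,2\}$, and list the integers $m\geq r$ with $m\not\equiv1$ as $m(0)<m(1)<\cdots$. Thus $m(2n)=r+3n$. Set
\[
M^j(\mu)=M_{r,m(j)}(\mu),\qquad D^j(\mu)=M_{r+1,m(j)}(\mu)\ \ (j\geq1),\qquad d_j=d_{r,m(j)}=\lceil j/2\rceil .
\]
For $\mu$ of level $k$, define monomials $\theta^j(\mu)$ by
\begin{equation}\label{theta}
\begin{aligned}
r=0:\quad&\theta^{2n}=x^{(k+1)n}q^{(k+2)n^2+(2\mu_1+1)n},
&\theta^{2n+1}&=(xq^{2n+1})^{\mu_0+1}\theta^{2n},\\
r=2:\quad&\theta^{2n}=(xq)^{\mu_0}x^{(k+1)n}q^{(k+2)n^2+(2\mu_0+2\mu_1+1)n},
&\theta^{2n+1}&=(x^2q^{4n+4})^{\mu_1+1}\theta^{2n}.
\end{aligned}
\end{equation}

\begin{lem}\label{character}
For $\mu$ of level $k$ and $n=\lfloor j/2\rfloor$,
\[
\frac{\chi(M^j(\mu))}{\chi(U(\m_r))}=\theta^j(\mu)\,\frac{(x^2q^{r+2};q^2)_n}{(q^2;q^2)_n}.
\]
The least charge and the least energy occurring in $M^j(\mu)$ are those of $\theta^j(\mu)$.
\end{lem}

\begin{proof}
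We count the monomial basis using (\ref{degrees}). The variables of charge $0$ contribute $1/(q^2;q^2)_n$. Those of charge $-2$ contribute the product of their inverse degrees, divided by $(x^2q^{r+2n+2};q^2)_{d_j}$.

Dividing the contribution of $N^{(m)}$ by $\chi(U(\m_r))$ leaves a factor $1-\deg y$ for each basis vector $y$ of $\m_r$ outside the Lie algebra of $\dot w_mN^{(m)}\dot w_m^{-1}$. The $a_i$ among these are exactly those for which $s_{3i+1}$ is a variable, and
\[
(1+\deg s_{3i+1})(1-\deg a_i)=(\deg s_{3i+1})(1-x^2q^{4i+2}).
\]
The factors $1-x^2q^{4i+2}$, together with the factors coming from the $b_l$, multiply to $(x^2q^{r+2};q^2)_{n+d_j}$. This proves the formula up to a monomial.

That monomial is (\ref{trivial}), times the degrees of the variables of charge $-1$, times the inverse degrees of the variables of charge $-2$. The last two products together give $x^nq^{2n^2+n}$ for $j=2n$. For $j=2n+1$ there is a further factor $xq^{2n+1}$ if $r=0$, and $x^2q^{4n+4}$ if $r=2$. This yields (\ref{theta}). It is also the degree of a basis vector of least charge and least energy.
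\end{proof}

In the next lemma $r$ is any nonnegative integer.

\begin{lem}\label{reflection}
Suppose that $Z_r$ is saturated for $\pi_i$, that $w_{m'}=w_m\sigma_i$ with $0\leq r\leq m<m'$, and that $\mu_i\geq0$. Then $M_{r,m'}(\mu)\cong M_{r,m}(\sigma_i\cdot\mu)$ as $\n_-$-modules, up to a shift of degree.
\end{lem}

\begin{proof}
By (F3) and (Z2), $Z_r\cap(\cU_m\cup\cU_{m'})=\Omega\times\PP^1$ with $\Omega$ affine. There is a closed set $\bar C\subset\Omega$ with
\[
C_{r,m}=\bar C\times\mathbb{A}^1,\qquad C_{r,m'}=\bar C\times\{\infty\}.
\]
Let $E^p=H^p_{\bar C}(\Omega,\cO)$. The $p$-th local cohomology of $\cL_\mu$ along $C_{r,m}$ is $E^p\otimes\C[u]$, so $E^p=0$ for $p\neq d=d_{r,m}$. The local cohomology along $\bar C\times\PP^1$ is $E^p\otimes\C[u]_{\leq\mu_i}$, where the subscript bounds the degree in $u$. The long exact sequence for $C_{r,m'}\subset\bar C\times\PP^1$ therefore reduces to
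\[
0\longrightarrow E^d\otimes\C[u]_{\leq\mu_i}\longrightarrow M_{r,m}(\mu)\longrightarrow M_{r,m'}(\mu)\longrightarrow0 .
\]
The operator $\partial_i$ acts along the fibers, so it restricts to $Z_r$. It induces the map $(\partial/\partial u)^{\mu_i+1}$ from $M_{r,m}(\mu)$ to $M_{r,m}(\sigma_i\cdot\mu)$, which is surjective and has the same kernel. All of these maps commute with $\n_-$.
\end{proof}

We return to $r\in\{0,2\}$. Let $M$ be a graded $\m_r$-module whose least charge is $c$. Call $M$ \emph{pure} if $H^p(\m_r,M)$ is concentrated in charge $c+2p$ for every $p$. This property is unaffected by shifts of degree. Put $i=r/2$ and $i'=1-i$. Then $Z_r$ is saturated for $\pi_i$, and $Z_{r+1}$ is saturated for $\pi_{i'}$.

\begin{prop}\label{purity}
Let $\mu$ have level $k$. The module $M^j(\mu)$ is pure if $j$ is even and $\mu_{i'}\geq0$, and also if $j$ is odd and $\mu_i\geq0$.
\end{prop}

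\begin{proof}
We use induction on $j$, for all $\mu$ of level $k$ at once. The module $M^0(\mu)$ is the dual of a free $U(\m_r)$-module of rank one, so it is pure.

Let $j$ be odd. By Lemma \ref{reflection}, $M^j(\mu)$ is a shift of $M^{j-1}(\sigma_i\cdot\mu)$. The weight $\sigma_i\cdot\mu$ is negative on $h_i$ and has positive level, so it is positive on $h_{i'}$. The induction hypothesis applies.

Let $j=2n>0$. We first show that $D^j(\mu)$ is pure whenever $\mu_{i'}\geq0$. By Lemma \ref{reflection} for $Z_{r+1}$, it is a shift of $D^{j-1}(\nu)$, where $\nu=\sigma_{i'}\cdot\mu$. On the chart $\cU_{m(j-1)}$ the function $s_r$ has charge $-2$. Hence $d_{r+1,m(j-1)}=d_{j-1}-1$, and (\ref{seqA}) gives an exact sequence
\begin{equation}\label{odd}
0\longrightarrow D^{j-1}(\nu)\longrightarrow M^{j-1}(\nu-\varpi_r)\xrightarrow{\ s_r\ }M^{j-1}(\nu)\longrightarrow0 .
\end{equation}
Shift the first two terms so that the maps preserve degree. The monomial bases show that if the third term has least charge $c$, then the first two have least charge $c-2$.

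We have $\nu_{i'}\leq-2$ and $(\nu-\varpi_r)_{i'}\leq0$. So $\nu$ and $\nu-\varpi_r$ are both positive on $h_i$, and the last two terms of (\ref{odd}) are pure by induction. In the exact sequence
\[
H^{p-1}(\m_r,M^{j-1}(\nu))\longrightarrow H^p(\m_r,D^{j-1}(\nu))\longrightarrow H^p(\m_r,M^{j-1}(\nu-\varpi_r)),
\]
both outer terms lie in charge $c-2+2p$. Thus $D^{j-1}(\nu)$ is pure, and so is $D^j(\mu)$.

On the chart $\cU_{m(j)}$ the function $s_r$ has degree $q^{2n}$, and (\ref{seqA}) gives
\[
0\longrightarrow M^j(\mu-\varpi_r)\xrightarrow{\ s_r\ }M^j(\mu)\longrightarrow D^j(\mu)\longrightarrow0 .
\]
So $M^j(\mu)$ is filtered by the submodules $s_r^lM^j(\mu-l\varpi_r)$, $l\geq0$. The successive quotients are shifts of the modules $D^j(\mu-l\varpi_r)$, and they all have the same least charge as $M^j(\mu)$. They are pure, because $(\mu-l\varpi_r)_{i'}\geq\mu_{i'}\geq0$. The least energy of the $l$-th submodule exceeds that of $M^j(\mu)$ by $2nl$. In any fixed degree, the induced filtration of the cochain complex is therefore finite. It follows that $M^j(\mu)$ is pure.
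\end{proof}

\section{Principal subspaces as spaces of sections}

Let $\mu$ have level $k$. The least charge of $M_{r,m}(\mu)$ tends to infinity with $m$. This holds for $r=0,2$ by Lemma \ref{character}, and for $r=1$ by (\ref{seqB}). Hence, in any range of charges bounded above, $H^p(Z_r^{\leq m},\cL_\mu)$ is independent of $m$ for large $m$. By (Z4) the same is true for all $r\in\Z$. Let $\cH^p_r(\mu)$ be the graded space formed by these stable values.

The sequences (\ref{seqA}) and (\ref{seqB}) give long exact sequences for the $\cH^p_r$. We shall use four further facts.
\begin{enumerate}
\item[(H1)] For $r=0,2$, the restriction $\cH^0_r(\mu)\to M_{r,r}(\mu)$ is injective, because $d_j>0$ for $j>0$.
\item[(H2)] For $p>0$, the space $\cH_0^p(\Lambda)$ lies in positive charge and positive energy. Indeed, $Z_0^{\leq0}$ is affine, and the modules $M^j(\Lambda)$, $j\geq1$, have this property.
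\item[(H3)] $\cH_0^p(\mu)=0$ for all $p$ if $\mu_0=-1$, and $\cH_2^p(\mu)=0$ for all $p$ if $\mu_1=-1$. Indeed, $Z_0^{\leq3n+2}$ and $Z_2^{\leq3n}$ are $\PP^1$-bundles, and the line bundle has degree $-1$ on the fibers.
\item[(H4)] $\dot w_3$ induces an isomorphism $\cH^p_r(\mu)\to\cH^p_{r+3}(\mu)$. By (\ref{trivial}), it takes degree $x^cq^e$ to degree $x^{c+k}q^{e+2c+k+2\mu_1}$.
\end{enumerate}

\begin{lem}\label{springer}
If $k_0=0$, the restriction $\cH_0^p(\Lambda)\to\cH_2^p(\Lambda)$ is an isomorphism for all $p$.
\end{lem}

\begin{proof}
It suffices to compare direct images under $\pi_0$. Locally on the base, $Z_0=\PP^1_A$ for a ring $A$, and $\cL_\Lambda$ is trivial. We must show that $H^0(\cO_{Z_2})=A$ and $H^1(\cO_{Z_2})=0$.

From (\ref{seqA}) we get $H^1(\cO_{Z_1})=0$ and an exact sequence
\[
0\longrightarrow A\longrightarrow H^0(\cO_{Z_1})\xrightarrow{\ \delta\ }H^1(\PP^1_A,\cO(-2))\longrightarrow0 .
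\]
On the chart with coordinate $u$, the vector $(s_0,s_1,s_2)$ is $\exp(-uf_0)$ applied to some $(c_0,c_1,c_2)\in A^3$. Thus $s_0=c_0-c_1u-c_2u^2/2$ and $s_1=c_1+c_2u$. On the opposite chart, $s_1$ is represented by $-c_1+2c_0/u$. The two representatives differ by $2s_0/u$. So $\delta(s_1)$ is a generator, and $H^0(\cO_{Z_1})=A\oplus As_1$.

By (\ref{seqB}), $H^1(\cO_{Z_2})$ is a quotient of $H^1(\cO_{Z_1})$, hence zero. Moreover, multiplication by $s_1$ identifies $H^0(\cO_{Z_2})$ with the annihilator of $s_1$ in $A\oplus As_1$, which is $As_1$. This proves the lemma.
\end{proof}

\begin{prop}\label{sections}
For $r=0,2$ we have $\cH_r^p(\Lambda)=0$ for $p>0$, and $\cH^0_r(\Lambda)\cong W_r(\Lambda)^*$ as graded $\m_r$-modules.
\end{prop}

\begin{proof}
Fix $p>0$, and suppose that $\cH_0^p(\Lambda)$ is nonzero in degree $x^cq^e$ for some dominant $\Lambda$ of level $k$. By (H2) we may choose $\Lambda$, $c$ and $e$ with $e$ minimal.

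Apply (\ref{seqA}) with $r=0$ repeatedly. Each step lowers $k_0$ by $2$ and preserves degrees. By (H3), we reach a dominant weight $\Lambda'$ of level $k$ for which one of the following holds: $\Lambda'(h_0)\geq1$ and $\cH_1^p(\Lambda')$ is nonzero in degree $x^cq^e$; or $\Lambda'(h_0)=0$ and $\cH^p_0(\Lambda')$ is nonzero in that degree. Use (\ref{seqB}) in the first case and Lemma \ref{springer} in the second. We find that $\cH_2^p(\Lambda')$ is nonzero in degree $x^cq^e(xq)^{l_0}$, where $0\leq l_0\leq\min(1,\Lambda'(h_0))$.

Next apply (\ref{seqA}) with $r=2$ repeatedly. Each step lowers the value on $h_1$ by $1$ and multiplies the degree by $(xq)^2$. By (H3), there is a dominant $\Lambda''$ of level $k$ such that $\cH_3^p(\Lambda'')$ is nonzero in degree $x^cq^e(xq)^l$, with
\[
l\leq l_0+2\Lambda'(h_1)\leq k .
\]
By (H4), $\cH_0^p(\Lambda'')$ is nonzero in some charge $c'$ and in energy $e+l-2c'-k-2\Lambda''(h_1)$. Since $c'>0$ by (H2), this energy is less than $e$, a contradiction.

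Thus $\cH^p_0(\Lambda)=\cH_3^p(\Lambda)=0$ for all $p>0$ and all dominant $\Lambda$ of level $k$. Induction on $k_1$, using (\ref{seqA}) and (H3), gives $\cH_2^p(\Lambda)=0$. The long exact sequences, or Lemma \ref{springer} when $k_0=0$, now show that the restrictions
\[
\cH_0^0(\Lambda)\longrightarrow\cH_2^0(\Lambda)\longrightarrow\cH_3^0(\Lambda)
\]
are surjective. By (H4), $\cH^0_{-3n}(\Lambda)\to\cH_0^0(\Lambda)$ is surjective for every $n\geq0$.

We claim that each $\eta\in\cH_0^0(\Lambda)$ of degree $[\beta]$ comes from $L(\Lambda)^*$. Choose $3n$ greater than the height of $\beta$, and extend $\eta$ to a section $\tilde\eta$ over $Z_{-3n}$ of the same degree. Lift $\tilde\eta|_{Z_{-3n}\cap\cU_0}$ to $\Phi\in\Gamma(\cU_0,\cL_\Lambda)$, again of the same degree. Since $Z_{-3n}$ is saturated for $\pi_0$ and $Z_{-3n+1}$ for $\pi_1$, both $\partial_0\Phi$ and $\partial_1\Phi$ vanish on $Z_{-3n+1}\cap\cU_0$.

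The ideal of this subscheme is generated by the $s_j$ with $j\leq-3n$. On $\cU_0$, the function $s_j$ has degree $[\beta_j]$ with $\beta_j$ of height $-j\geq3n$, and all homogeneous functions have nonnegative height. But $\partial_i\Phi$ has height less than that of $\beta$. Hence $\partial_0\Phi=\partial_1\Phi=0$, and $\Phi\in L(\Lambda)^*$ by (\ref{kernel}). By (H1), $\Phi$ restricts to $\eta$ on $Z_0$. This proves the claim.

So $L(\Lambda)^*\to\cH^0_r(\Lambda)$ is surjective for $r=0,2$. Its composite with the injection (H1) is dual to the map $U(\m_r)\to L(\Lambda)$, $y\mapsto y\dot w_rv_\Lambda$, whose image is $W_r(\Lambda)$. Therefore $\cH_r^0(\Lambda)\cong W_r(\Lambda)^*$.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $\Lambda=k_0\Lambda_0+k_1\Lambda_1$ be dominant integral of level $k=k_0+2k_1\geq1$. The graded Betti numbers of $W_0(\Lambda)=W(\Lambda)$ and of $W_2(\Lambda)$ are given by
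\begin{align*}
P_0(z)&=\sum_{n\geq0}z^nx^{(k+1)n}q^{(k+2)n^2+(2k_1+1)n}
\big(1+z(xq^{2n+1})^{k_0+1}\big)\frac{(-zx^2q^2;q^2)_n}{(q^2;q^2)_n},\\
P_2(z)&=(xq)^{k_0}\sum_{n\geq0}z^nx^{(k+1)n}q^{(k+2)n^2+(2k_0+2k_1+1)n}
\big(1+z(x^2q^{4n+4})^{k_1+1}\big)\frac{(-zx^2q^4;q^2)_n}{(q^2;q^2)_n}.
\end{align*}
\end{theorem}

\begin{proof}
Fix $r\in\{0,2\}$, and write $\m=\m_r$ and $M^j=M^j(\Lambda)$. By Proposition \ref{purity}, every $M^j$ is pure. Hence there is no cancellation in (\ref{euler}), and Lemma \ref{character} gives
\begin{equation}\label{stratum}
\sum_pz^p\chi\big(H^p(\m,M^j)\big)=\theta^j(\Lambda)\frac{(-zx^2q^{r+2};q^2)_n}{(q^2;q^2)_n},\qquad n=\lfloor j/2\rfloor .
\end{equation}

Let $K_j$ be the alternating \v{C}ech complex of $\cL_\Lambda$ for the affine cover of $Z_r^{\leq m(j)}$ by its charts, and let $K_{-1}=0$. These are bounded complexes of graded $\m$-modules. The kernel of the surjection $K_j\to K_{j-1}$ computes local cohomology along $C_{r,m(j)}$. So we have exact sequences of hypercohomology
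\[
\cdots\to H^{p-d_j}(\m,M^j)\to\mathbb{H}^p(\m,K_j)\to\mathbb{H}^p(\m,K_{j-1})\xrightarrow{\ \delta\ }H^{p+1-d_j}(\m,M^j)\to\cdots .
\]
We claim that $\delta=0$. By purity, $H^{p-d_j}(\m,M^j)$ lies in charge $2p+\gamma_j$, where $\gamma_j$ is the charge of $\theta^j(\Lambda)$ minus $2d_j$. By (\ref{theta}), the differences $\gamma_{j+1}-\gamma_j$ alternate between $k_0-1\geq-1$ and $2k_1\geq0$. The sum of two consecutive differences is $k-1\geq0$. Therefore
\[
\gamma_j\geq\gamma_{j'}-1\qquad\text{for all }j'<j .
\]
The source of $\delta$ lies in the charges $2p+\gamma_{j'}$ with $j'<j$, while its target lies in charge $2p+2+\gamma_j$. These are different, and $\delta$ preserves charge. This proves the claim.

By Proposition \ref{sections}, in any range of charges bounded above, the map $W_r(\Lambda)^*\to K_j$ induces an isomorphism on cohomology for large $j$. A cochain of charge $c$ takes values in charges at most $c$. So in each fixed charge $\mathbb{H}^p(\m,K_j)=H^p(\m,W_r(\Lambda)^*)$ for large $j$. It follows that $P_r(z)$ is the sum over $j\geq0$ of $z^{d_j}$ times (\ref{stratum}). Combining the terms $j=2n$ and $j=2n+1$ gives the stated formulas.
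\end{proof}

We now make the first differential explicit. Put $a(\zeta)=\sum_{i\geq0}a_i\zeta^i$ and $b(\zeta)=\sum_{m\geq1}b_m\zeta^m$, with $m$ odd. Define $R_l\in U(\n_-)$, of degree $x^{k+1}q^{k+1+2l}$, by
\begin{equation}\label{R}
\sum_{l\geq0}R_l\zeta^l=\sum_{0\leq2j\leq k+1}\frac{(-1)^j(k+1)!}{2^j\,j!\,(k+1-2j)!}\,b(\zeta)^ja(\zeta)^{k+1-2j}.
\end{equation}
Let $f_\Lambda:U(\n)\to W(\Lambda)$ be the map $y\mapsto yv_\Lambda$.

\begin{theorem}\label{presentation}
The elements $a_0^{k_0+1}$ and $R_l$, $l>k_1$, form a minimal set of generators of the left ideal $I=\{y\in U(\n_-)\mid yv_\Lambda=0\}$. In particular,
\[
\operatorname{Ker}f_\Lambda=U(\n)\n_++U(\n_-)a_0^{k_0+1}+\sum_{l>k_1}U(\n_-)R_l .
\]
\end{theorem}

\begin{proof}
Since $a_0=f_0$, we have $a_0^{k_0+1}\in I$. To see that $R_l\in I$, let $\mathbf a(\zeta)=\sum_{i\in\Z}a_i\zeta^i$. By (\ref{bracket}), the product
\begin{equation}\label{product}
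\prod_{i<j}(\zeta_i+\zeta_j)\ \mathbf a(\zeta_1)\cdots\mathbf a(\zeta_n)
\end{equation}
is symmetric, so on a standard module its variables may be set equal. For $n=2$ the result is zero on $L(\Lambda_0)$, by \cite[Theorem 5.3]{CalLM4}.

The vector $f_0v_{\Lambda_0}\otimes v_{\Lambda_0}-v_{\Lambda_0}\otimes f_0v_{\Lambda_0}$ generates a copy of $L(\Lambda_1)$, up to a shift of degree. So $L(\Lambda)$ embeds in $L(\Lambda_0)^{\otimes k}$. When (\ref{product}) with $n=k+1$ is expanded on this tensor product, every term has two fields acting on the same factor. Hence it vanishes when all $\zeta_i=\zeta$.

Now apply (\ref{product}) to $v_\Lambda$, and move the elements of $\n_+$ to the right. By (\ref{bracket}),
\[
\Big[\sum_{i<0}a_i\zeta_1^i,\ \mathbf a(\zeta_2)\Big]=-\frac{2\zeta_2}{\zeta_1+\zeta_2}\sum_{m\text{ odd}}b_m\zeta_2^m,
\]
expanded in powers of $\zeta_2/\zeta_1$. This is central in $\n$. So we obtain a sum over sets of disjoint pairs of fields. When all $\zeta_i=\zeta$, each pair contributes $-b(\zeta)$ and each unpaired field contributes $a(\zeta)$. The result is a power of $2\zeta$ times (\ref{R}), applied to $v_\Lambda$. Thus $R_l\in I$ for all $l$.

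Next we show that $R_l\notin U(\n_-)a_0^{k_0+1}$ for $l>k_1$. If $l>2k_1$, pass to the quotient by all the $b_m$. The image of $R_l$ contains the monomial $a_{l-2k_1}a_1^{2k_1}a_0^{k_0}$ with a nonzero coefficient.

If $k_1<l\leq2k_1$, pass to the quotient by the $a_i$ and $b_m$ with $i,m\geq2$. The series (\ref{R}) is $(k+1)!$ times the coefficient of $y^{k+1}$ in $\exp(ya(\zeta)-y^2b(\zeta)/2)$. Since $[a_0,a_1]=2b_1$, the image of this exponential is
\[
\exp(y^2\zeta b_1/2)\exp(y\zeta a_1)\exp(ya_0).
\]
So the image of $R_l$ contains $b_1^{2k_1+1-l}a_1^{2l-2k_1-1}a_0^{k_0}$ with a nonzero coefficient. In both cases the assertion follows from the Poincar\'e--Birkhoff--Witt theorem.

Finally, $I/\n_-I\cong H_1(\n_-,W(\Lambda))$. By Theorem \ref{main}, this space has graded dimension
\[
(xq)^{k_0+1}+\frac{x^{k+1}q^{k+1+2(k_1+1)}}{1-q^2}.
\]
The first term is accounted for by $a_0^{k_0+1}$. It follows that in charges at most $k$ the ideal $I$ agrees with $U(\n_-)a_0^{k_0+1}$. The charge $k+1$ part of $\n_-I$ therefore lies in $U(\n_-)a_0^{k_0+1}$. So the $R_l$ with $l>k_1$ are nonzero in $I/\n_-I$, and they account for the second term. The listed elements thus give a basis of $I/\n_-I$, and they generate $I$ minimally by the graded Nakayama lemma. The last formula follows from $U(\n)=U(\n_-)\oplus U(\n)\n_+$.
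\end{proof}

For $\Lambda=k\Lambda_0$ we have $a_0^{k+1}=R_0$, so the single family $R_l$, $l\geq0$, suffices. For $k=1$, the $R_l$ agree, up to scalars and modulo $U(\n)\n_+$, with the elements $R^0_{1;t}$ of \cite{CalLM4}. We obtain the following sharpening of Theorem 7.1 of that paper.

\begin{cor}
The principal subspace of the basic $A_2^{(2)}$-module is minimally presented over $U(\n_-)$ by its relations of charge $2$. The space $H_p(\n_-,W(\Lambda_0))$ is concentrated in charge $2p$, and
\[
P_0(z)=\prod_{n\geq1}(1+zx^2q^{2n}).
\]
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{presentation}. For $k=k_0=1$, the series $P_0(z)$ in Theorem \ref{main} depends on $z$ and $x$ only through $zx^2$. So it is determined by $P_0(-1)$. By \cite[Section 7]{CalLM4}, $\chi(W(\Lambda_0))=(-xq;q^2)_\infty$. Then (\ref{euler}) gives
\[
P_0(-1)=(-xq;q^2)_\infty(xq;q^2)_\infty(x^2q^4;q^4)_\infty=(x^2q^2;q^2)_\infty .\qedhere
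\]
\end{proof}

\begin{remark}
The equality of this product with the sum in Theorem \ref{main} is Sylvester's identity (cf.\ \cite{A}). At any positive level, (\ref{euler}) recovers the graded dimension
\[
\chi(W(\Lambda))=\frac{P_0(-1)}{(xq;q^2)_\infty(x^2q^4;q^4)_\infty}.
\]
Theorem \ref{main} says that each term of the alternating sum $P_0(-1)$, once the products in the numerators are expanded, counts actual syzygies.
\end{remark}

\end{document}
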